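\documentclass[12pt]{amsart}
\calclayout
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{The Weierstrass points of the Ree curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Weierstrass points of the Ree curve $\R$ over $\F_q$, $q=3^{2s+1}$, for every $q>27$. The Ree curves form the only family of Deligne--Lusztig curves for which these points were not known. On the Hermitian and Suzuki curves the Weierstrass points are the rational points. On $\R$ there are many more: they are exactly the $\F_{q^6}$-rational points. It follows that precisely three Weierstrass semigroups occur on $\R$. We also compute the largest gap at every point, for all $q\ge 27$.
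\end{abstract}

\maketitle

\noindent {\em Keywords}: Ree curve, Deligne--Lusztig curve, Weierstrass points, Weierstrass semigroup

\vspace{0.2cm}\noindent{\em MSC}: Primary: 11G20. Secondary: 14H55, 14M15, 20G40

\section{Introduction}

The Deligne--Lusztig curves \cite{DL} of types ${}^2A_2$, ${}^2B_2$ and ${}^2G_2$ are known as the Hermitian, Suzuki and Ree curves. Each has as many rational points as its genus allows and a very large automorphism group. This has made them basic examples in the theory of curves over finite fields and in coding theory. For $s\ge1$, $q_0:=3^s$ and $q:=3q_0^2$, the Ree curve $\R$ is the non-singular projective model over $\F_q$ of
\[
y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{2q_0}(x^q-x),
\]
see \cite{Ped,HP}. It has $q^3+1$ points over $\F_q$, and it attains the Hasse--Weil upper bound over $\F_{q^6}$.

The Weierstrass semigroup $H(P)$ of a point $P$ on a curve of genus $g$ consists of the pole orders of the functions that are regular away from $P$. Its complement $G(P)$ in $\mathbb N$ is the set of gaps, and has $g$ elements. Outside a finite set of points, called the Weierstrass points, $H(P)$ does not depend on $P$. In positive characteristic the generic gaps need not be $1,\dots,g$, see \cite{SV}. It can therefore be hard even to decide whether a given point is a Weierstrass point.

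The Weierstrass points of the Hermitian curve are its rational points, by work of Garcia and Viana \cite{GV}. The same is true of the Suzuki curve, where all the semigroups are known, see \cite{FT,BMZ}. The Weierstrass points of two maximal covers of these curves, the Giulietti--Korchm\'aros curve and the Skabelund curve, were found in \cite{BM} and \cite{BLM}. As pointed out in the introduction of \cite{BLM}, the problem has remained open for the Ree curve. The closest results are the following. Eid and Duursma \cite{ED} embedded $\R$ in $\mathbb P^{13}$ and computed the semigroup at a rational point for $q=27$. Skabelund \cite{Sk1} found the order sequence of that embedding and showed that its inflection points are the $\F_q$-rational points.

All of this suggests that the Weierstrass points of $\R$ should be the points of $\R(\F_q)$. We prove that this is false, and that for $q>27$
\[
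\{\text{Weierstrass points of }\R\}=\R(\F_{q^6}),
\]
see Theorem \ref{thm:main}. For the single value $q=27$ we prove that all points of $\R(\F_{q^6})$ are Weierstrass points, but we do not exclude others.

The proof does not list the gaps. Instead we describe $\R$ by a family of affine models $\X_\lambda$, each with a marked point, so that every non-rational point of $\R$ is the marked point of some model. The coordinate rings of these models have a common monomial basis. The main step is to show that, in this basis, the space of regular differentials does not depend on $\lambda$. The gaps at all non-rational points can then be read off from fixed spaces of polynomials of degree less than $q$.

Section \ref{sec:prelim} collects the facts on $\R$, on gaps and on traces that we need. In Section \ref{sec:models} we construct the models $\X_\lambda$ and study their functions and differentials. Section \ref{sec:rational} treats the $\F_{q^6}$-rational points, and Section \ref{sec:nonrational} the remaining ones.

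\section{Preliminaries}\label{sec:prelim}

We first recall the basic properties of $\R$. We then bound the degree of its functions from below, and prove two lemmas on traces for use in Section \ref{sec:models}. Throughout, $k$ is the algebraic closure of $\F_q$, points are $k$-points, and $\Phi$ is the $\F_q$-Frobenius map of $\R$.

\subsection{The curve \texorpdfstring{$\R$}{R}}

References for the following facts are \cite{Ped,HP} and \cite[Section 12.4]{HKT}. The genus of $\R$ is $g=\frac32q_0(q-1)(q+q_0+1)$, and its $L$-polynomial is
\[
(1+3q_0T+qT^2)^{q_0(q^2-1)}(1+qT^2)^{q_0(q-1)(q+3q_0+1)/2}.
\]
This gives $|\R(\F_{q^i})|=q^3+1$ for $1\le i\le5$. Hence $\R$ has no points of degree $2,3,4$ or $5$ over $\F_q$. The automorphism group of $\R$ has two short orbits, namely $\R(\F_q)$ and the set of points of degree $6$, see \cite[Section 2.3]{Sk2}.

Let $P_\infty$ be the unique pole of $x$, and put $m:=(q+1)(q+3q_0+1)$. The Frobenius endomorphism of the Jacobian is annihilated by $(T^2+3q_0T+q)(T^2+q)$. Thus every point $P$ satisfies
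\begin{equation}\label{eq:fund}
q^2P+3qq_0\Phi(P)+2q\Phi^2(P)+3q_0\Phi^3(P)+\Phi^4(P)\sim mP_\infty .
\end{equation}
Since $x$ is unramified away from $P_\infty$, we also have
\begin{equation}\label{eq:can}
(dx)=(2g-2)P_\infty=(3q_0-2)mP_\infty .
\end{equation}

\subsection{Gaps and functions of small degree}

By the Riemann--Roch theorem,
\begin{equation}\label{eq:gaps}
G(P)=\{v_P(\omega)+1\mid \omega\ne0 \text{ is a regular differential on }\R\}.
\end{equation}
The next lemma is the usual bound for the gonality in terms of the number of rational points. We need it for functions that may not be defined over $\F_q$.

\begin{lem}\label{lem:gon}
Every non-constant $f\in k(\R)$ has degree at least $q^2-q+1$.
\end{lem}

\begin{proof}
Let $f^\sigma$ be obtained from $f$ by raising its coefficients to the $q$-th power. The map $(f,f^\sigma):\R\to\mathbb P^1\times\mathbb P^1$ sends $\R(\F_q)$ into the graph of the $q$-th power map. It does not send all of $\R$ into this graph, since $\deg f^\sigma=\deg f\neq\deg f^q$. The pull-back of the graph is thus a divisor of degree $(q+1)\deg f$, and so $q^3+1\le(q+1)\deg f$.
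\end{proof}

\subsection{Two lemmas on traces}

The first lemma is a case of the classical duality for complete intersections, see \cite{SS}. We include the short proof.

\begin{lem}\label{lem:dual}
Let $\OO$ be a commutative ring and $S=\OO[Y_1,\dots,Y_n]/(f_1,\dots,f_n)$, where $f_i-Y_i^{d_i}$ has total degree less than $d_i$. Put $J:=\det(\partial f_i/\partial Y_j)$. The monomials $Y^e$ with $0\le e_i<d_i$ form an $\OO$-basis of $S$. Moreover, there are elements $Y_e^*\in S$ such that
\[
J\varphi=\sum_e\Tr_{S/\OO}(\varphi Y_e^*)\,Y^e\qquad\text{for all }\varphi\in S.
\]
\end{lem}

\begin{proof}
The $f_i$ have pairwise coprime monic leading terms, so they form a Gr\"obner basis. This gives the first claim. Let $\theta:S\to\OO$ take the coefficient of $\prod_i Y_i^{d_i-1}$. It vanishes on polynomials of degree less than $\sum_i(d_i-1)$.

Write $f_i(Y)-f_i(Y')=\sum_jb_{ij}(Y_j-Y'_j)$, where $b_{ij}$ equals $\delta_{ij}(Y_i^{d_i}-Y_i'^{\,d_i})/(Y_i-Y_i')$ up to terms of degree less than $d_i-1$. Define $Y_e^*$ by $\Delta:=\det(b_{ij})=\sum_eY^e\otimes Y_e^*$ in $S\otimes S$. Comparing degrees gives $(1\otimes\theta)\Delta=1$, and Cramer's rule gives $(\varphi\otimes1)\Delta=(1\otimes\varphi)\Delta$. Hence $\varphi=\sum_e\theta(\varphi Y_e^*)Y^e$ for all $\varphi$. As $\sum_eY^eY_e^*=J$, it follows that $\Tr(\varphi)=\theta(J\varphi)$. The last two identities prove the lemma.
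\end{proof}

Now let $K\supset k$ be an algebraically closed field with a non-archimedean absolute value that is trivial on $k$. The Gauss norm on a rational function field $K(u)$ is given by $|\sum a_iu^i|=\max|a_i|$. Its valuation ring is stable under $d/du$.

\begin{lem}\label{lem:trace}
Let $u\in K(\R)$ be a separating function, and let $\OO\subset K(u)$ be the valuation ring of the Gauss norm. Let $\omega$ be a regular differential on $\R$ defined over $k$. If $f\in K(\R)$ is integral over $\OO$, then $\Tr_{K(\R)/K(u)}(f\omega/du)\in\OO$.
\end{lem}

\begin{proof}
Finitely many valuation rings of $K(\R)$ lie over $\OO$. Each contains the local ring in $k(\R)$ of some point $Q_i\in\R(k)$. Choose $f_2\in k(\R)$ that is a local parameter at every $Q_i$, and write $f\omega=f_1\,df_2$. As $\omega/df_2$ is regular at every $Q_i$, both $f_1$ and $f_2$ are integral over $\OO$.

Hence multiplication by $f_1$ and $f_2$ preserves a finitely generated $\OO$-module spanning $K(\R)$ over $K(u)$. Such a module is free. In a basis of it, $f_1$ and $f_2$ act by matrices $M_1$ and $M_2$ with entries in $\OO$. The lemma now follows from the well-known identity
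\[
\Tr(f_1\,df_2/du)=\tr(M_1M_2'),
\]
where the prime denotes $d/du$. To check it, write $M_i=CE_iC^{-1}$ with $E_i$ diagonal over a separable extension of $K(u)$. Then $\tr(M_1M_2')=\tr(E_1E_2')+\tr(E_1[C^{-1}C',E_2])$. The last term is zero because $E_1$ and $E_2$ commute.
\end{proof}

\section{A family of models of \texorpdfstring{$\R$}{R}}\label{sec:models}

Our goal in this section is Theorem \ref{thm:constant}, which says that the models $\X_\lambda$ defined below all have the same regular differentials. The symbol $\pm$ denotes signs that do not depend on $\lambda$ and whose values are not needed. For Chevalley groups and their exceptional endomorphisms we refer to \cite[Chapters 4, 5 and 12]{C}.

\subsection{The curves \texorpdfstring{$\X_\lambda$}{X(lambda)}}

Let $\bG$ be the simple algebraic group of type $G_2$ over $k$, with its standard Borel subgroup $\bB$ and maximal torus $\bT$. We denote the long simple root by $r_1$ and the short one by $r_6$. The other positive roots are
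\[
r_2=r_1+r_6,\qquad r_3=2r_1+3r_6,\qquad r_4=r_1+2r_6,\qquad r_5=r_1+3r_6 .
\]
Let $U_i$ be the root subgroup of $-r_i$, with a Chevalley parametrization $u_i$. For $i=1,6$, let $s_i$ be the simple reflection, $\bP_i\supset\bB$ the corresponding minimal parabolic subgroup, and $\pi_i:\bG/\bB\to\bG/\bP_i$ the projection. Let $n\in\bG(\F_3)$ represent $s_1$.

The endomorphism $F$ of $\bG$ defining the Ree group preserves $\bB$ and $\bT$ and maps $U_i$ to $U_{7-i}$. Its degree $d_i$ on $U_i$ is $q_0$ for odd $i$ and $3q_0$ for even $i$. Its differential is zero, and $F^2$ is the $\F_q$-Frobenius map. After changing the signs of the parameters if necessary, we have
\begin{equation}\label{eq:shift}
nF(u_i(x))n^{-1}=u_{i+1}(x^{d_i})\quad(1\le i\le5),\qquad nF(U_6)n^{-1}\subset\bB .
\end{equation}
In characteristic $3$, the groups $U_2,\dots,U_5$ commute with each other, $U_1$ commutes with $U_2,U_3,U_4$, and
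\begin{equation}\label{eq:comm}
\begin{split}
u_1(x)u_5(y)u_1(-x)&=u_3(\pm xy)\,u_5(y),\\
u_1(x)u_6(y)u_1(-x)&=u_2(\pm xy)\,u_3(\pm x^2y^3)\,u_4(\pm xy^2)\,u_5(\pm xy^3)\,u_6(y).
\end{split}
\end{equation}

By \cite{HP} (see also \cite{ED}), the compactified Deligne--Lusztig curve of $(\bG,F)$ attached to a simple reflection is $\F_q$-isomorphic to $\R$. We therefore identify
\[
\R=\{b\in\bG/\bB\mid\pi_1(F(b))=\pi_1(b)\},\qquad\Phi=F^2 .
\]

\begin{defn}
For $\lambda\in k$, let
\[
\X_\lambda:=\{b\in\bG/\bB\mid\pi_1(u_3(-\lambda)nF(b))=\pi_1(b)\}.
\]
\end{defn}

By the Lang--Steinberg theorem there is an element $a\in\bG$ with
\begin{equation}\label{eq:lang}
a^{-1}F(a)=u_3(-\lambda)n .
\end{equation}
Then $b\mapsto ab$ is an isomorphism from $\X_\lambda$ to $\R$.

On the big cell of $\bG/\bB$ we use the coordinates given by $b=u_1(x_1)\cdots u_6(x_6)\bB$. By \eqref{eq:shift}, such a point lies on $\X_\lambda$ if and only if
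\[
u_2(x_1^{q_0})u_3(x_2^{3q_0})u_4(x_3^{q_0})u_5(x_4^{3q_0})u_6(x_5^{q_0})
=u_3(\lambda)\,u_1(x_1)\cdots u_6(x_6)\,u_1(-x_1).
\]
By \eqref{eq:comm}, this means that $x_6=x_5^{q_0}$ and
\begin{equation}\label{eq:model}
\begin{aligned}
x_1^{q_0}&=x_2\pm x_1x_5^{q_0},&\qquad x_2^{3q_0}&=x_3+\lambda\pm x_1x_5\pm x_1^2x_5^{3q_0},\\
x_3^{q_0}&=x_4\pm x_1x_5^{2q_0},& x_4^{3q_0}&=x_5\pm x_1x_5^{3q_0}.
\end{aligned}
\end{equation}
Let $A_\lambda$ be the coordinate ring of this affine curve. Differentiating \eqref{eq:model} shows that $dx_1$ generates its module of differentials, and that
\begin{equation}\label{eq:dx5}
dx_5=\pm x_5^{3q_0}\,dx_1 .
\end{equation}

Put $w:=x_4^3\pm x_3x_5$, with the sign for which the two terms $x_1x_5^{3q_0}$ in $w^{q_0}$ cancel. The last equation of \eqref{eq:model} can then be replaced by
\begin{equation}\label{eq:w}
x_4^3=w\pm x_3x_5,\qquad w^{q_0}=x_5\pm x_4x_5^{q_0}.
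\end{equation}
We obtain five equations in $x_1,x_2,x_3,x_4,w$ over $k[x_5]$ of the form considered in Lemma \ref{lem:dual}. Their Jacobian determinant is $\pm x_5^{3q_0}$.

Every integer $N\ge0$ can be written uniquely as
\begin{equation}\label{eq:digits}
N=n_1+q_0n_2+3q_0n_3+qn_4,\qquad0\le n_1,n_3<q_0,\quad0\le n_2<3,\quad n_4\ge0 .
\end{equation}
We put $\mu_N:=x_3^{n_1}x_4^{n_2}w^{n_3}x_5^{n_4}$. By Lemma \ref{lem:dual}, $A_\lambda$ is free of rank $q^2$ over $k[x_5]$, and has the $k$-basis
\begin{equation}\label{eq:basis}
x_1^ix_2^j\mu_N\qquad(0\le i<q_0,\ 0\le j<3q_0,\ N\ge0).
\end{equation}
So far, everything remains valid over any algebraically closed field containing $k$.

Write $\lambda=c^q$. The only zero of $x_5$ on the affine curve \eqref{eq:model} is
\[
P_\lambda:=(c,c^{q_0},0,0,0),
\]
so it has order $q^2$. The function $t:=x_1-c$ is a local parameter at $P_\lambda$. Writing $O(t^i)$ for a function of valuation at least $i$ at $P_\lambda$, we obtain from \eqref{eq:model}
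\begin{equation}\label{eq:exp}
\begin{aligned}
x_2&=x_1^{q_0}+O(t^{q^2}),&\qquad x_3&=t^q+O(t^{q^2}),\\
x_4&=t^{qq_0}+O(t^{q^2}),& x_5&=t^{q^2}+O(t^{2q^2}).
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{eq:expbasis}
x_1^ix_2^j\mu_N=t^{qN}\bigl((c+t)^{i+q_0j}+O(t^q)\bigr).
\end{equation}

\begin{lem}\label{lem:every}
Every $P\in\R\setminus\R(\F_q)$ equals $aP_\lambda$ for some pair $(a,\lambda)$ satisfying \eqref{eq:lang}. If $(a,0)$ satisfies \eqref{eq:lang}, then $aP_0$ has degree $6$.
\end{lem}

\begin{proof}
As $F(P)\ne P$, consecutive terms of $P,F(P),\dots,F^6(P)$ are in relative positions $s_1,s_6,s_1,s_6,s_1,s_6$. This word is reduced. Hence there is $a\in\bG$ with $F^i(P)=a\sigma_i\bB$ for $0\le i\le6$, where $\sigma_i$ is the product of the first $i$ letters.

Since $\sigma_{i+1}=s_1F(\sigma_i)$, the element $n^{-1}a^{-1}F(a)$ fixes both $\bB$ and $F(\sigma_5)\bB=s_1\sigma_6\bB$. It therefore lies in the product of $\bT$ and the root subgroup of $r_1$, so that $a^{-1}F(a)\in U_1\bT n$. By the Lang--Steinberg theorem for $\bT$, we can multiply $a$ on the right by an element of $\bT$ to get $a^{-1}F(a)=u_1(-c)n$ for some $c\in k$. By \eqref{eq:shift}, the element $a':=a\,u_1(-c)u_2(-c^{q_0})$ satisfies \eqref{eq:lang} with $\lambda=c^q$. Moreover $P=a\bB=a'P_\lambda$.

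If $F(a)=an$, then $F^{12}(a)\in a\bT$ and $F^2(a)\notin a\bB$, because $s_1s_6$ has order $6$. So $aP_0=a\bB$ lies in $\R(\F_{q^6})\setminus\R(\F_q)$.
\end{proof}

\subsection{Some functions and divisors on \texorpdfstring{$\X_\lambda$}{X(lambda)}}

The complement of the big cell consists of two prime divisors $S_1$ and $S_6$. They form a basis of the Picard group of $\bG/\bB$, and their linear systems have no base points. The divisor $S_i$ has degree $1$ on the fibres of $\pi_i$ and degree $0$ on the fibres of the other projection. Let $D_\lambda$ be the restriction of $S_1$ to $\X_\lambda$.

\begin{lem}\label{lem:div}
The affine curve \eqref{eq:model} is the complement of the support of $D_\lambda$ in $\X_\lambda$. Moreover
\[
(dx_1)=(3q_0-2)D_\lambda\qquad\text{and}\qquad(x_5)_\infty\ge\Bigl(1-\frac1{q_0}\Bigr)D_\lambda .
\]
\end{lem}

\begin{proof}
The divisor $S_6$ is the pull-back under $\pi_1$ of a divisor stable under $u_3(-\lambda)n$. By the definition of $\X_\lambda$, the divisors $S_6$ and $F^*S_6=q_0S_1$ therefore have the same restriction $q_0D_\lambda$. This proves the first claim.

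For $i=1,6$, the relative differential $dx_i$ trivializes the relative cotangent bundle of $\pi_i$ on the big cell. Its divisor is then determined by the Cartan integers. It is $3S_6-2S_1$ for $i=1$, and $S_1-2S_6$ for $i=6$. Since $F$ has differential zero, $\X_\lambda$ is everywhere tangent to the fibres of $\pi_1$. Hence $(dx_1)=(3q_0-2)D_\lambda$ on $\X_\lambda$.

The space $L(S_6)$ contains $1$. It also contains $x_6$, the only monomial of weight $r_6$, since it restricts onto the linear functions on $U_6$. For $\varphi\in L(S_6)$, the Wronskians of $\varphi$ with $1$ and with $x_6$ along the fibres of $\pi_6$ are relative differentials with poles bounded by $2S_6$. Dividing them by $dx_6$, we see that $f_1:=\partial\varphi/\partial x_6$ and $f_0:=\varphi-x_6f_1$ lie in $L(S_1)$.

Let $Q$ have multiplicity $h>0$ in $D_\lambda$. As $|S_6|$ has no base points, some $\varphi=f_0+x_6f_1$ has a pole of order $q_0h$ at $Q$. Thus $x_6=x_5^{q_0}$ has a pole of order at least $(q_0-1)h$ at $Q$.
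\end{proof}

The vanishing orders in the next lemma belong to the order sequence found in \cite{Sk1}. We also need the error terms.

\begin{lem}\label{lem:functions}
The space $L(D_0)$ contains $x_5$, and functions with the following expansions at $P_0$:
\begin{align*}
&t^b+O(t^q)&&\text{for }b\in\{1,\,q_0,\,2q_0,\,3q_0\},\\
&t^{qN}(1+O(t^q))&&\text{for }N\in\{1,\,2,\,q_0,\,q_0+1,\,2q_0,\,3q_0\}.
\end{align*}
\end{lem}

\begin{proof}
Fix a Chevalley basis of the Lie algebra of $\bG$, and let $e$ be its element for the highest root $r_3$. This root is the fundamental weight attached to $r_1$. Hence the coordinates of $\Ad(u_1(x_1)\cdots u_6(x_6))e$ lie in $L(S_1)$. They are polynomials in $x_1,\dots,x_5$, homogeneous when $x_i$ is given the weight $r_i$.

The coordinates of $\Ad(u_i(x_i))e$ include $\pm x_i^j$ for $1\le j\le\langle r_3,r_i^\vee\rangle$, and this bound is $1,3,2,3,1$ for $i=1,\dots,5$. The coordinate of $\Ad(u_3(x_3)u_4(x_4))e$ at the root $-r_4$ is $\pm x_3x_4$. So each of
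\[
x_1,\ x_2,\ x_2^2,\ x_2^3,\ x_3,\ x_3^2,\ x_4,\ x_3x_4,\ x_4^2,\ x_4^3,\ x_5
\]
occurs in a homogeneous element of $L(S_1)$. The other monomials of the same weight are as follows.
\begin{itemize}
\item For $x_1,x_2,x_4,x_5$ there are none.
\item For $x_2^2,x_2^3$ they are divisible by $x_3$, $x_4$ or $x_5$.
\item For $x_3,x_3^2$ they are divisible by $x_4$ or $x_5$.
\item For $x_3x_4$ they are divisible by $x_4^2$ or $x_5$.
\item For $x_4^2,x_4^3$ they are divisible by $x_5$.
\end{itemize}
The lemma follows from \eqref{eq:exp} with $c=0$, since $q_0\ge3$.
\end{proof}

\subsection{Regular differentials on \texorpdfstring{$\X_\lambda$}{X(lambda)}}

We use the basis \eqref{eq:basis} to identify all the $A_\lambda$ with one $k$-vector space. Inside it we have the $g$-dimensional subspaces
\[
V(\lambda):=\{\varphi\in A_\lambda\mid\varphi\,dx_1\text{ is regular on }\X_\lambda\}.
\]
For $a$ as in \eqref{eq:lang}, the space $V(\lambda)$ consists of the functions $a^*\omega/dx_1$ with $\omega$ regular on $\R$. We first show that their coordinates grow more slowly than $\lambda$.

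\begin{prop}\label{prop:bound}
Let $K$ and $\omega$ be as in Lemma \ref{lem:trace}. Suppose that $a\in\bG(K)$ and $\lambda\in K$ satisfy \eqref{eq:lang}, with $|\lambda|>1$. Then every coordinate of $\varphi:=a^*\omega/dx_1$ in the basis \eqref{eq:basis} has absolute value less than $|\lambda|$.
\end{prop}

\begin{proof}
Write $\lambda=c^q$ and $c=\rho^q$, and put
\[
y_1:=\frac{x_1-c}{\rho^{3q_0}},\quad y_2:=\frac{x_2-c^{q_0}}{\rho^{2q_0}},\quad y_3:=\frac{x_3}{\rho^{3q_0}},\quad y_4:=\frac{x_4}{\rho^{q_0}},\quad y_5:=\frac w\rho .
\]
With $\xi:=x_1/c=1+\rho^{3q_0-q}y_1$, equations \eqref{eq:model} and \eqref{eq:w} become
\begin{align*}
y_1^{q_0}&=\rho^{2q_0-q}y_2\pm\xi x_5^{q_0},\\
y_2^{3q_0}&=\rho^{3q_0-2q}y_3\pm\rho^{-q}\xi x_5\pm\xi^2x_5^{3q_0},\\
y_3^{q_0}&=\rho^{q_0-q}y_4\pm\xi x_5^{2q_0},\\
y_4^{3}&=\rho^{1-3q_0}y_5\pm y_3x_5,\\
y_5^{q_0}&=\rho^{-q_0}x_5\pm y_4x_5^{q_0}.
\end{align*}
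Let $\OO\subset K(x_5)$ be the valuation ring of the Gauss norm. As $|\rho|>1$, these equations have coefficients in $\OO$. They define an $\OO$-algebra $S$ as in Lemma \ref{lem:dual}, with $S\otimes_\OO K(x_5)=K(\X_\lambda)$.

The five variables were divided by powers of $\rho$ with total exponent $9q_0+1$, and the five equations by powers with total exponent $4q+4q_0$. Hence the new Jacobian determinant is
\[
J=\pm\rho^{-\kappa}x_5^{3q_0},\qquad\kappa:=4q-5q_0-1 .
\]
Write $\varphi=\sum_e\varphi_ey^e$ with $\varphi_e\in K[x_5]$. Applying Lemma \ref{lem:dual} to $\varphi/J$ and using \eqref{eq:dx5}, we find
\[
\varphi_e=\Tr(y_e^*\,\varphi/J)=\pm\rho^\kappa\,\Tr(y_e^*\,a^*\omega/dx_5).
\]
The elements $y_e^*\in S$ are integral over $\OO$. By Lemma \ref{lem:trace}, all coefficients of $\varphi_e$ have absolute value at most $|\rho|^\kappa$.

It remains to expand $y^e$ in the basis \eqref{eq:basis}. This only requires the binomial theorem for $(x_1-c)^{e_1}(x_2-c^{q_0})^{e_2}$, where $e_1\le q_0-1$ and $e_2\le3q_0-1$. The coefficients are bounded by $|\rho|$ raised to the power
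\[
(q-3q_0)(q_0-1)+(qq_0-2q_0)(3q_0-1)=q^2-4q+5q_0 .
\]
Adding $\kappa$ to this exponent, we see that the coordinates of $\varphi$ are bounded by $|\rho|^{q^2-1}$. This is less than $|\rho|^{q^2}=|\lambda|$.
\end{proof}

\begin{thm}\label{thm:constant}
The space $V:=V(\lambda)$ does not depend on $\lambda\in k$.
\end{thm}

\begin{proof}
The pairs $(a,\lambda)$ satisfying \eqref{eq:lang} form a curve $Y$, which is a torsor over the $\lambda$-line under the finite group $\bG^F$. Let $\omega_1,\dots,\omega_g$ be a basis of the regular differentials on $\R$. Equations \eqref{eq:model} define a $k[Y]$-algebra with basis \eqref{eq:basis}, whose relative differentials are freely generated by $dx_1$. Hence the coordinates of the $a^*\omega_i/dx_1$ are regular functions on $Y$, and only finitely many are non-zero. They form a matrix whose rows at $(a,\lambda)$ are a basis of $V(\lambda)$.

It follows that $\lambda\mapsto V(\lambda)$ is a morphism from $\mathbb A^1=Y/\bG^F$ to a Grassmannian. It extends to $\mathbb P^1$, and so defines a subbundle $\mathcal V$ of a trivial bundle on $\mathbb P^1$. Suppose that it is not constant. Then $\deg\mathcal V<0$. As $\mathcal V$ is a direct sum of line bundles, it has a quotient line bundle $\mathcal L$ of degree at most $-1$.

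Let $\overline Y$ be the non-singular projective model of a component of $Y$. By Proposition \ref{prop:bound}, the pole order of each matrix entry at each pole of $\lambda$ on $\overline Y$ is less than that of $\lambda$. So the poles of the entries are bounded by a divisor $E$ with $\deg E<\deg\lambda$. The rows are global sections of $(\lambda^*\mathcal V)(E)$ that span its generic fibre. One of them therefore gives a non-zero section of $(\lambda^*\mathcal L)(E)$. This is impossible, since that line bundle has negative degree.
\end{proof}

We identify $x_1^ix_2^j$, for $i<q_0$ and $j<3q_0$, with the monomial $T^{i+q_0j}$. Each $\varphi\in V$ is then written as $\sum_Np_N\mu_N$, with polynomials $p_N\in k[T]$ of degree less than $q$.

\begin{defn}
For $N\ge0$, let $V_N\subset k[T]$ be the space of all $p_N$, where $\varphi$ ranges over the elements of $V$ with $p_{N'}=0$ for all $N'<N$.
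\end{defn}

\begin{cor}\label{cor:blocks}
For $\lambda=c^q$ we have
\[
G(P_\lambda)=\{qN+\mathrm{ord}_{T=c}(p)+1\mid N\ge0,\ 0\ne p\in V_N\}.
\]
\end{cor}

\begin{proof}
Let $0\neq\varphi\in V$, and let $N$ be least with $p_N\ne0$. By \eqref{eq:expbasis},
\begin{equation}\label{eq:lead}
\varphi=t^{qN}\bigl(p_N(c+t)+O(t^q)\bigr).
\end{equation}
Since $\deg p_N<q$, the claim follows from \eqref{eq:gaps} and Theorem \ref{thm:constant}.
\end{proof}

\section{The \texorpdfstring{$\F_{q^6}$}{F(q6)}-rational points of \texorpdfstring{$\R$}{R}}\label{sec:rational}

Here we compute the largest gap at every point $P$, using a canonical divisor supported on the Frobenius orbit of $P$. This is enough to show that the $\F_{q^6}$-rational points are Weierstrass points.

\begin{thm}\label{thm:largest}
At every point $P$ of $\R$, exactly one gap is greater than $3q_0q^2$. It equals
\[
\begin{cases}
2g-1&\text{if }P\in\R(\F_q),\\
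3q_0q^2+2&\text{if }P\in\R(\F_{q^6})\setminus\R(\F_q),\\
3q_0q^2+1&\text{if }P\notin\R(\F_{q^6}).
\end{cases}
\]
\end{thm}

\begin{proof}
Add the equivalences \eqref{eq:fund} for $P$, $\Phi(P)$ and $\Phi^2(P)$, with coefficients $3q_0$, $-3$ and $1$. The coefficient of $\Phi(P)$ in the sum is $9qq_0^2-3q^2=0$. By \eqref{eq:can}, the divisor $3q_0q^2P+E_P$ is canonical, where
\begin{multline*}
E_P:=(q^2-3qq_0)\Phi^2(P)+(3qq_0-3q)\Phi^3(P)\\+(2q-6q_0)\Phi^4(P)+(3q_0-3)\Phi^5(P)+\Phi^6(P).
\end{multline*}
The divisor $E_P$ is effective of degree $q^2-q-3q_0-2$. Lemma \ref{lem:gon} gives $L(E_P)=k$. Up to a scalar, there is thus exactly one regular differential vanishing to order at least $3q_0q^2$ at $P$. Its order at $P$ is $3q_0q^2+v_P(E_P)$. Since $\R$ has no points of degree $2,\dots,5$, the number $v_P(E_P)$ is $\deg E_P$, $1$ and $0$ in the three cases. Now apply \eqref{eq:gaps}.
\end{proof}

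\begin{cor}\label{cor:weier}
Every point of $\R(\F_{q^6})$ is a Weierstrass point of $\R$.
\end{cor}

\begin{proof}
The three values in Theorem \ref{thm:largest} are distinct, and the last one occurs at all but finitely many points.
\end{proof}

\section{The non-\texorpdfstring{$\F_{q^6}$}{F(q6)}-rational points of \texorpdfstring{$\R$}{R}}\label{sec:nonrational}

We now show that there are no further Weierstrass points. Unless stated otherwise, we assume in this section that $q>27$, that is, $q_0\ge9$.

\subsection{The spaces \texorpdfstring{$V_N$}{VN}}

If a space of polynomials is spanned by monomials, its vanishing orders are the same at all $c\ne0$. We prove that the $V_N$ are close enough to such spaces for this to remain true. Put $M:=q-3q_0+1$.

\begin{lem}\label{lem:graded}
Each $V_N$ has a basis consisting of monomials and of binomials $T^e+\alpha_eT^{e+M}$ with $\alpha_e\neq0$ and $0\le e\le3q_0-2$. No monomial occurs in two elements of this basis.
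\end{lem}

\begin{proof}
Let $\zeta\in k$ be a primitive $M$-th root of unity. Multiply $x_1,\dots,x_5$ by $\zeta$ raised to the powers
\[
1,\quad q_0,\quad3q_0-1,\quad2q_0-1,\quad3q_0-2,
\]
respectively. As $q\equiv3q_0-1\pmod M$, this preserves equations \eqref{eq:model} for $\lambda=0$, and hence it preserves $V$. It multiplies $w$, and so each $\mu_N$, by a constant. Therefore $V_N$ is stable under $T\mapsto\zeta T$, and is the direct sum of its eigenspaces. Since $q<2M$, each eigenspace involves at most two monomials, and the lemma follows.
\end{proof}

For $0\le b<q$, write $b=i+q_0r+3q_0j$ with $0\le i,j<q_0$ and $0\le r<3$, and put
\[
\|b\|:=i+j+\min\{r,1\}.
\]
In the next proof, products of functions in $L(D_0)$ give regular differentials, and their quotients by powers of $x_5$ give functions with a single pole. These constructions were used for the Suzuki curve in \cite{FT} and \cite{BMZ}, respectively.

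\begin{lem}\label{lem:sandwich}
Let $N<3qq_0$ and $0\le b,b'<q$. Suppose that $T^b\notin V_N$, and that $T^{b'}$ occurs in some element of $V_N$. Then
\[
\|b\|+\|q-1-b'\|\ge q_0+2 .
\]
\end{lem}

\begin{proof}
We work on $\X_0$. Write $N$ as in \eqref{eq:digits}, so that $n_4<3q_0$. Put $N_0:=N-qn_4$ and $N_0^*:=q-1-N_0$. Let $\epsilon\in\{0,1\}$ be the parity of $n_1$, and define
\[
\nu(N_0):=\lfloor n_1/2\rfloor+\lceil(\epsilon+n_2)/2\rceil+n_3 .
\]
By Lemma \ref{lem:functions}, some product $f_{N_0,b}$ of $\nu(N_0)+\|b\|$ elements of $L(D_0)$ has the expansion
\[
f_{N_0,b}=t^{qN_0}\bigl(t^b+O(t^q)\bigr).
\]
The digits of $N_0^*$ are $q_0-1-n_1$, $2-n_2$ and $q_0-1-n_3$. Distinguishing the two values of $\epsilon$, one finds
\begin{equation}\label{eq:nu}
\nu(N_0)+\nu(N_0^*)\le(3q_0+1)/2 .
\end{equation}

If $\nu(N_0)+\|b\|+n_4\le3q_0-2$, then $x_5^{n_4}f_{N_0,b}\in V$ by Lemma \ref{lem:div}. Then $T^b\in V_N$ by \eqref{eq:lead}, contrary to our assumption. Hence
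\begin{equation}\label{eq:first}
\nu(N_0)+\|b\|\ge3q_0-1-n_4 .
\end{equation}

Put $b^*:=q-1-b'$, and suppose that $\nu(N_0^*)+\|b^*\|\le n_4-2$. We have $n_4-2\le(n_4+1)(1-1/q_0)$. So by Lemma \ref{lem:div} the function $f:=f_{N_0^*,b^*}/x_5^{n_4+1}$ has no pole other than $P_0$. Let $p\in V_N$ come from $\varphi\in V$. By \eqref{eq:lead},
\[
f\varphi\,dx_1=t^{-q}\bigl(t^{b^*}p(t)+O(t^q)\bigr)\,dt .
\]
This differential is regular away from $P_0$, so its residue at $P_0$ is zero. That residue is the coefficient of $T^{b'}$ in $p$. As $p$ was arbitrary, this contradicts our assumption. Hence
\begin{equation}\label{eq:second}
\nu(N_0^*)+\|b^*\|\ge n_4-1 .
\end{equation}

From \eqref{eq:nu}, \eqref{eq:first} and \eqref{eq:second} we get $\|b\|+\|b^*\|\ge(3q_0-5)/2$. This is at least $q_0+2$ because $q_0\ge9$.
\end{proof}

\begin{prop}\label{prop:monomial}
Let $N<3qq_0$, and let $V_N'$ be spanned by the lowest monomials of the non-zero elements of $V_N$. For every $c\ne0$, the vanishing orders of $V_N$ at $T=c$ are the same as those of $V_N'$ at $T=1$.
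\end{prop}

\begin{proof}
Let $T^e+\alpha_eT^{e+M}$ be a binomial in the basis of Lemma \ref{lem:graded}. Then $T^e\notin V_N$. Lemma \ref{lem:sandwich}, with $b=e$ and $b'=e+M$, gives
\[
\|e\|+\|3q_0-2-e\|\ge q_0+2 .
\]
If $e=i+q_0r$ with $0\le i\le q_0-2$, the left side is at most $(i+1)+(q_0-2-i+1)=q_0$. Hence $e\in\{q_0-1,\,2q_0-1\}$.

Put $Z:=T^{3q_0}$, so that $T^{e+M}=T^{e+1}Z^{q_0-1}$. Let $j_e\ge0$ be the largest integer such that $T^eZ^{j_e}$ occurs in an element of $V_N$. For $0\le j\le j_e$ we have
\[
\|e+1+3q_0j\|+\|q-1-e-3q_0j_e\|=(j+1)+(q_0-j_e)\le q_0+1 .
\]
By Lemma \ref{lem:sandwich} again,
\begin{equation}\label{eq:absorb}
T^{e+1}Z^j\in V_N\qquad\text{for }0\le j\le j_e .
\end{equation}

Fix $c\ne0$. Let $R_e(Z)$ be the remainder of $Z^{q_0-1}$ on division by $(Z-c^{3q_0})^{j_e+1}$. Define a linear map $\psi:V_N'\to V_N$ as follows. It fixes the monomials in the basis of Lemma \ref{lem:graded}, and for each binomial we set
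\[
\psi(T^e):=T^e+\alpha_eT^{e+1}\bigl(Z^{q_0-1}-R_e(Z)\bigr).
\]
This lies in $V_N$ by \eqref{eq:absorb}. Since $Z-c^{3q_0}=(T-c)^{3q_0}$, the difference $\psi(T^e)-T^e$ has order at least $3q_0(j_e+1)$ at $c$.

We claim that $\psi$ preserves orders at $c$. Let $0\ne p\in V_N'$, and let $h$ be the integer with $3q_0h\le\mathrm{ord}_{T=c}(p)<3q_0(h+1)$. Write $p=\sum_{i<3q_0}T^ip_i(Z)$. Then every $p_i$ is divisible by $(Z-c^{3q_0})^h$. If the lowest monomial $T^e$ of a binomial occurs in $p$, then $p_e$ is non-zero of degree at most $j_e$, and so $h\le j_e$. Therefore $\psi(p)-p$ has order at least $3q_0(h+1)$ at $c$, which proves the claim.

In particular $\psi$ is injective, and hence bijective. So $V_N$ and $V_N'$ have the same orders at $c$. Finally, $V_N'$ is stable under $T\mapsto cT$, so its orders at $c$ and at $1$ agree.
\end{proof}

\begin{thm}\label{thm:main}
Let $q>27$. The set of Weierstrass points of $\R$ is $\R(\F_{q^6})$.
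\end{thm}

\begin{proof}
Let $P\notin\R(\F_{q^6})$. By Lemma \ref{lem:every}, $G(P)=G(P_\lambda)$ for some $\lambda=c^q\ne0$. In Corollary \ref{cor:blocks}, the gaps not exceeding $3q_0q^2$ come from the $V_N$ with $N<3qq_0$. By Proposition \ref{prop:monomial} they do not depend on $P$. By Theorem \ref{thm:largest}, the only other gap is $3q_0q^2+1$. So all points outside $\R(\F_{q^6})$ have the same gaps, and none of them is a Weierstrass point. Corollary \ref{cor:weier} gives the other inclusion.
\end{proof}

\subsection{Final remarks on the Weierstrass semigroups of \texorpdfstring{$\R$}{R}}

\begin{cor}
For $q>27$, exactly three Weierstrass semigroups occur on $\R$:
\begin{itemize}
\item one with conductor $2g$, at the $q^3+1$ rational points;
\item one with conductor $3q_0q^2+3$, at the $q^3(q^2-1)(q+3q_0+1)$ points of degree $6$;
\item one with conductor $3q_0q^2+2$, at all other points.
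\end{itemize}
\end{cor}

\begin{proof}
The first two sets are orbits of the automorphism group, and $|\R(\F_{q^6})|=q^6+1+2gq^3$. Now apply Theorems \ref{thm:largest} and \ref{thm:main}.
\end{proof}

\begin{rem}
The second semigroup determines the third. Let $P$ have degree $6$, and for $N\ge0$ put $B_N:=\{b\mid0\le b<q,\ qN+b+1\in G(P)\}$. The generic gaps are the numbers $qN+j+1$, where $j$ is a vanishing order at $T=1$ of the span of $\{T^b\mid b\in B_N\}$. This follows from Corollary \ref{cor:blocks}, Proposition \ref{prop:monomial} and Theorem \ref{thm:largest}. We do not obtain a closed formula for the sets $B_N$.
\end{rem}

\begin{rem}
The hypothesis $q>27$ enters only through the last line of the proof of Lemma \ref{lem:sandwich}. For $q=27$, Theorem \ref{thm:largest} and Corollary \ref{cor:weier} still hold. By Corollary \ref{cor:blocks}, each interval $(qN,q(N+1)]$ also contains the same number of gaps at all non-rational points. Whether this one curve has Weierstrass points outside $\R(\F_{q^6})$ is not decided here.
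\end{rem}

\end{document}
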